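\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\uM}{\underline M}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\reg}{reg}
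\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[A Tamagawa Number Formula for Anderson Motives]{An Equivariant Tamagawa Number Formula for Anderson Motives of Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson motives, Goss $L$--functions, equivariant Tamagawa number formula, leading terms}

\begin{document}

\begin{abstract}
We consider an Anderson motive over a global function field $F$ and an abelian extension $K/F$ whose degree may be divisible by the characteristic $p$. We prove an equivariant Tamagawa number formula for the associated Goss $L$--function, with no hypothesis on the coefficient ring, the weights, effectivity or uniformizability. The formula therefore applies at every integer, whether or not the Euler product converges there. For a Drinfeld module at $s=0$ it is the theorem of Ferrara, Green, Higgins and Popescu. At a zero of the $L$--function we determine the order and the leading term. The order can exceed the expected rank over $F$, but it equals that rank over a large constant extension of $p$--power degree. We also compute the full Fitting ideal of the class module when the $L$--value is invertible, and we give a version of the formula for non-abelian Galois groups.
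\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Taelman \cite{T12} expressed the value at $s=0$ of the Goss $L$--function of a Drinfeld $\Fq[t]$--module as a regulator times the size of a class module. Ferrara, Green, Higgins and Popescu \cite[Theorem 1.5.1]{FGHP} refined this to an equivariant Tamagawa number formula (ETNF) for any abelian extension $K/F$ of the base field. Both results have since been extended. The ETNF is known for $t$--modules, and hence for Drinfeld modules at integers $s\geq0$, by Green and Popescu \cite{GP} (see also Beaumont \cite{Bea}). For Drinfeld modules at $s=0$ it is known in non-abelian extensions, by de Frutos-Fern\'andez, Mac\'ias Castillo and Mart\'inez Marqu\'es \cite{FMM}. Without a group action, the work of Fang \cite{Fang}, Mornev \cite{Mor} and Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} has led to the formula of Caruso, Gazda and Lucas \cite{CGL} for the effective motives of Anderson modules, over any coefficient ring.

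All these formulas concern points where the Euler product converges to an invertible element. The classical Tamagawa number conjecture \cite{BF} concerns every motive at every integer, and there the $L$--function has to be continued and may vanish. Less is known about its analogue in that generality. V.~Lafforgue \cite{Laf} proved a formula of Bloch--Kato type at the finite places of the coefficient ring. At the infinite place, Anderson's trace formula \cite{And00} handles motives with zero tangent space, where no regulator occurs. For uniformizable motives, Gazda \cite{Gaz} proved a finite generation theorem for motivic cohomology and showed that his regulator is bijective if all weights are negative. He left the relation with $L$--values open.

In this paper we prove the ETNF at the infinite place for all Anderson motives (Theorem \ref{T:ETNF}), and we treat the zeros as well (Theorem \ref{T:zeros}). A typical new case is the tensor product of two Drinfeld modules of rank at least two, at $s=-1$. There neither the motive nor its dual is effective, the Euler product diverges, and the tangent space is not zero.

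We now define the objects involved and state the results. Their proofs are completed in \S\ref{S:main}. The Appendix recovers the formula of \cite{FGHP} from ours and contains two counterexamples.

\subsection{The motivic data}\label{S:data}
Let $q$ be a power of the prime $p$. Let $A$ be the ring of functions regular away from a closed point $\infty$ on a smooth, projective, geometrically connected curve over $\Fq$. We write $k$ for its fraction field and $(k_\infty,|\cdot|)$ for the completion at $\infty$. Let $F/k$ be a finite extension and $\cO_F$ the integral closure of $A$ in $F$.

A \emph{coefficient ring} is a commutative $A$--algebra $R$ which is finitely generated and projective as an $A$--module. The main example is $A[G]$, for a finite abelian group $G$. For an $R$--module $Y$ we put $Y_k:=Y\otimes_Ak$ and $Y_\infty:=Y\otimes_Ak_\infty$. Unadorned tensor products are over $\Fq$. The ring $\cO_F\otimes R$ has the endomorphism $\tau(x\otimes a)=x^q\otimes a$ and the ideal $J$ generated by the $a\otimes1-1\otimes a$, for $a\in A$. On its modules, $A$ always acts through $R$.

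\begin{definition}
A \emph{model with coefficients in $R$} is a triple $\uM=(M_0,M_1,\varphi)$. Here $M_0\subseteq M_1$ are finitely generated projective $\cO_F\otimes R$--modules with $J^eM_1\subseteq M_0$ for some $e\geq1$, and $\varphi:M_0\to M_1$ is $\tau$--semilinear. Its \emph{tangent module} is $D:=M_1/M_0$.
\end{definition}

\noindent{\bf Examples.} (a) Every Anderson $A$--motive over $F$ has a model with coefficients in $A$. Indeed, such a motive gives a finitely generated projective $F\otimes A$--module $M$ and a $\tau$--semilinear map $\varphi:M\to J^{-e}M$. Take a reflexive $\cO_F\otimes A$--lattice $M_0$ in $M$. It is projective, because $\cO_F\otimes A$ is regular of dimension two. Choose $0\ne f\in\cO_F$ with $f\varphi(M_0)\subseteq J^{-e}M_0$. Then $(fM_0,J^{-e}fM_0,\varphi)$ is a model.

(b) Let $K/F$ be abelian with group $G$. Let $\cW\subseteq\cO_K$ be a taming module \cite[\S1.3]{FGHP}, that is, a $\tau$--stable projective $\cO_F[G]$--submodule of finite index which agrees with $\cO_K$ away from the wildly ramified primes. If $\uM$ has coefficients in $A$, then $\cW\otimes_{\cO_F}\uM$, with the operator $\tau\otimes\varphi$, is a model with coefficients in $A[G]$.

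(c) A Drinfeld module or $t$--module $E$ over $\cO_F$, together with $\cW$, gives an explicit model $\uM_E$ with coefficients in $\Fq[t][G]$. See \S\ref{S:tmodules}.

\subsection{The associated $L$--functions}\label{S:L}
Fix a non-constant $t\in A$. In $\cO_F\otimes R$ we write $t$ for $1\otimes t$ and $\theta$ for $t\otimes1$. If $I\ne0$ is an ideal of $\cO_F$, then $\theta-t$ is invertible in $(\cO_F/I)\otimes k$. Hence $(M_0/IM_0)_k=(M_1/IM_1)_k$, and $\varphi$ acts $R_k$--linearly on this projective $R_k$--module. Let $I=v$ be a maximal ideal. Over $\overline{\F}_q$ the module splits into $\deg v:=[\cO_F/v:\Fq]$ summands which $\varphi$ permutes cyclically. So there is a polynomial $P_v$ with
$$\det\nolimits_{R_k}\bigl(1-T\varphi\mid(M_0/vM_0)_k\bigr)=P_v(T^{\deg v}).$$

\begin{definition}
The $L$--function of $\uM$ is
$$L(\uM,T):=\prod_vP_v(T^{\deg v})^{-1}\in1+TR_k[[T]].$$
\end{definition}

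Two models of the same motive have the same factors at almost all $v$. We will study the point $T=1$, and the other integers are reached by twisting. Namely, let $A=\Fq[t]$ and $n\in\Z$, and put
$$\uM(n):=\bigl(M_0,\ (t-\theta)^{-\max(n,0)}M_1,\ (t-\theta)^{-n}\varphi\bigr).$$
The norm of $t-\theta$ from $(\cO_F/v)[t]$ to $A$ is the monic norm $Nv$ of $v$. So the factor of $\uM(n)$ at $v$ is $P_v(Nv^{-n}T^{\deg v})$. Thus $L(\uM(n),T)$ is the Goss $L$--function $\Theta_{\uM}(s)=\prod_vP_v(Nv^{-s})^{-1}$ at the point $s=(t^n/T,n)$ of Goss's plane, and $T=1$ corresponds to $s=n$.

\subsection{The associated complexes and their volumes}\label{S:complex}
Put $u:=\theta^{-1}$. Fix a submultiplicative, ultrametric $k_\infty$--norm on $R_\infty$ with $|1|=1$. Let
$$\cT:=\Bigl\{\sum_na_nu^n\in R((u))\ \Big|\ |a_n|\,|t|^{-n}\to0\Bigr\}$$
be the ring of Laurent series which converge at $\theta=t$. The modules $M_0$ and $M_1$ are finitely generated and projective over $R[\theta]$, and $\theta-t$ is a unit of $R((u))$. We set
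$$M^\an:=\cT\otimes_{R[\theta]}M_1\ \subseteq\ \widehat M:=R((u))\otimes_{R[\theta]}M_1=R((u))\otimes_{R[\theta]}M_0.$$
The operator $\varphi$ extends semilinearly to $\widehat M$, where $\tau(u)=u^q$. Since $\theta^q-t$ is a unit of $\cT$, it maps $(\theta-t)^{-e}\cT M_0$ into $M^\an$. In particular it preserves $M^\an$.

In $R_\infty[\theta]/(\theta-t)^e$ the element $tu$ is unipotent, so it has finite order. Hence the series in $\cT$ converge in this ring, and $D_\infty$ is a $\cT$--module. The map $M_1\to D$ therefore extends to a $\cT$--linear map
$$\reg:M^\an\longrightarrow D_\infty,$$
which takes the polar part at $\theta=t$ and vanishes on $\cT M_0$. These objects do not depend on $t$, because $\cO_F\otimes_{\Fq[\theta]}\cT$ is the completion of $F\otimes R$ for the tensor product of the $\infty$--adic norms.

\begin{definition}
The \emph{unit module} $U$ and the \emph{class module} $H$ of $\uM$ are the kernel and the cokernel of the complex
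$$C(\uM):=\bigl[\,M^\an/M_0\xrightarrow{\ 1-\varphi\ }M^\an/M_1\,\bigr],$$
placed in degrees $1$ and $2$. The \emph{regulator} is the $R_\infty$--linear map $\reg:U_\infty\to D_\infty$. We denote its kernel by $\cK(\uM)$.
\end{definition}

For $\uM_E$ these are Taelman's modules $\exp_E^{-1}(E(\cW))$ and $H(E/\cW)$, and $\reg$ is induced by the inclusion of the first one in $\Lie_E(K_\infty)$.

\begin{definition}\label{D:vol}
A \emph{presentation} of $\uM$ is a complex $d:P^1\to P^2$ of finitely generated projective $R$--modules with a quasi-isomorphism $\alpha:P^\bullet\to C(\uM)$. It gives a map
$$\Psi_\alpha:=(d,\ \reg\circ\,\alpha^1):P^1_\infty\longrightarrow(P^2\oplus D)_\infty.$$
The \emph{volume} $\Vol(\uM)$ is the $R$--submodule of $R_\infty$ generated by the elements $\det_{R_\infty}(f\circ\Psi_\alpha)$, for $f\in\Hom_R(P^2\oplus D,P^1)$.
\end{definition}

We show in \S\ref{S:presentations} that presentations exist, that $P^1$ and $P^2\oplus D$ are projective of the same rank, and that $\Vol(\uM)$ is independent of the presentation. Locally on ${\rm Spec}(R)$, the volume is generated by the determinant of $\Psi_\alpha$ in integral bases. It is thus the image of the fundamental line $\det P^1\otimes(\det P^2)^{-1}\otimes(\det D)^{-1}$ under the regulator.

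\subsection{The Tamagawa number formula and its consequences}
A power series over $R_\infty$ is called \emph{entire} if its radius of convergence is infinite.

\begin{theorem}[the ETNF for Anderson motives]\label{T:ETNF}
Let $\uM$ be any model, with coefficients in any coefficient ring $R$. Then $L(\uM,T)$ is entire, and
$$\Vol(\uM)=R\cdot L(\uM,1).$$
\end{theorem}

The value $L(\uM,1)$ may be zero or a zero divisor. Entireness is essentially due to Taguchi and Wan \cite{TW}, and our proof gives it again.

\begin{corollary}[all integers]\label{C:integers}
Let $A=\Fq[t]$, and let $\uM$ be as in Example {\rm(b)} or {\rm(c)}. Then
$$\Vol(\uM(n))=A[G]\cdot\Theta_{\uM}(n)\qquad\text{for all }n\in\Z.$$
For $\uM=\uM_E$ and $n=0$ this gives the ETNF of \cite{FGHP} and \cite{GP}.
\end{corollary}

To describe the zeros, let $N\geq1$ be a power of $p$. Let $\uM^{(N)}:=\uM\otimes\F_{q^N}$, with the operator $\varphi\otimes{\rm Frob}_q$, be the constant extension of $\uM$ of degree $N$. It is a model with coefficients in
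$$R^{(N)}:=R[\Gal(\F_{q^N}/\Fq)]=R[T]/(T-1)^N,\qquad T={\rm Frob}_q.$$

\begin{theorem}[zeros and leading terms]\label{T:zeros}
Let $\uM$ be a model with coefficients in $R$, and let $N$ run over the powers of $p$.
\begin{enumerate}
\item $L(\uM,1)\in R_\infty^\times$ if and only if $\cK(\uM)=0$. In that case the regulator is bijective and $H$ is finite.
\item The Taylor expansion of $L(\uM,T)$ modulo $(T-1)^N$ generates the $R^{(N)}$--module $\Vol(\uM^{(N)})$.
\item Suppose that $R$ is a Dedekind domain and that $R_\infty$ is a field. Let $\nu$ and $L^*(\uM)$ be the order and the leading coefficient of $L(\uM,T)$ at $T=1$. Then $\dim_{R_\infty}\cK(\uM^{(N)})\leq\nu$, with equality if $N\geq\nu$. Moreover
$$R\cdot L^*(\uM)=\Fitt^0_R(H_{\rm tors})\cdot\Reg(\uM),$$
where $\Reg(\uM)\subseteq R_\infty$ is the regulator module of Definition \ref{D:Reg}.
\item The equality $\nu=\dim_{R_\infty}\cK(\uM)$ is false in general. For the Carlitz module at $s=-1$, the difference is unbounded as $F$ varies.
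\end{enumerate}
\end{theorem}

Part (2) determines the order, and the leading coefficient up to $R^\times$, for every $R$. Part (3) applies to $R=A$, and to each character component of $\Fq[t][G]$ when $p\nmid|G|$. If $\cK(\uM)=0$, then $\Reg(\uM)$ is the covolume of $\reg(U)$ relative to $D$. In general it also involves derived heights. In the examples for (4) we have $D=0$, so $\dim\cK(\uM)$ is the common rank of $U$ and $H$. The direct analogue of the Birch and Swinnerton-Dyer rank formula thus fails, and (3) replaces it.

The refined Brumer--Stark theorem \cite[Theorem 1.5.5]{FGHP} produces elements of the Fitting ideal of $H(E/\cW)$. We obtain the whole ideal.

\begin{corollary}[the full Fitting ideal]\label{C:Fitt}
Let $R=A[G]$ with $G$ abelian, and suppose that $L(\uM,1)\in R_\infty^\times$, as is the case for $\uM_E$. Then
$$\Fitt^0_R(H)=\sum_{f\in\Hom_R(U,D)}R\cdot L(\uM,1)\det\nolimits_{R_\infty}\bigl(f\circ\reg^{-1}\mid D_\infty\bigr).$$
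\end{corollary}

Finally, the definitions of models, of $C(\uM)$, of $\reg$ and of presentations make sense for left modules over a non-commutative $R$ in which $A$ is central. Taming modules exist for every Galois extension \cite{FMM}, so Example (b) gives such models over $A[G]$ for every finite $G$. Let $\partial:K_1(R_\infty)\to K_0(R,R_\infty)$ be the boundary map to the relative $K_0$--group.

\begin{theorem}[non-abelian coefficients]\label{T:nonab}
Let $\uM$ be a model with coefficients in a possibly non-commutative $R$. There are a free $R$--module $Q$ of finite rank and an entire series $Z(T)$ with coefficients in $\End_{R_\infty}(Q_\infty)$ with the following properties.
\begin{enumerate}
\item Let $R'$ be a commutative coefficient ring and $V$ a right $R'\otimes_AR$--module which is free of finite rank over $R'$. Then
$$\det\nolimits_{R'_\infty}\bigl(1\otimes Z(T)\mid V\otimes_RQ_\infty\bigr)=L(V\otimes_R\uM,T).$$
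\item $Z(1)$ is invertible if and only if $\cK(\uM)=0$. In that case, for every presentation,
$$\partial[Z(1)]=[P^1,\Psi_\alpha,P^2\oplus D]\quad\text{in }K_0(R,R_\infty).$$
\end{enumerate}
\end{theorem}

\begin{remark}
As in the classical conjecture, the non-abelian $L$--function is described here through its twists by representations. We do not claim that (1) determines the class of $Z(1)$ in $K_1(R_\infty)$, and we do not compare that class with the $K_1$--valued Euler product of \cite{FMM} at $s=0$.
\end{remark}

\subsection{A word on the proof and its sources}
In coordinates, $\varphi$ is given by a matrix of rational functions of $\theta$ whose only finite pole is $\theta=t$. Its expansion at $\theta=\infty$ computes $C(\uM)$. Its expansion at $\theta=0$ computes the Euler product, through a trace formula. The difference between the two is the polar part at $\theta=t$, which is the regulator. Truncating the first expansion at order $m$, we build a finite matrix $Z_m(T)$ of entire functions which computes the volume. Its determinant is independent of $m$, and it tends to $L(\uM,T)$ coefficient by coefficient as $m\to\infty$. This is a comparison of formal power series, which is why the weights play no role.

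Several ingredients are borrowed. Complexes like $C(\uM)$ occur in \cite{Laf,Mor,Gaz}, and Gazda describes his regulator by polar parts. The logarithm with an extra variable is the one behind the Stark units of \cite{AT,ANT}. The trace formula is Anderson's \cite{And00} (see also \cite{TW}), and we prove the case we need by Dwork's method \cite{Dw}. Derived heights go back to Bertolini and Darmon \cite{BD}. The Appendix uses Anderson's generating functions \cite{And86}, as does Gazda's comparison of motivic cohomology with Taelman's modules \cite{Gaz2}.

\section{Finite presentations and the volume}\label{S:presentations}

In this section $R$ may be non-commutative, except in statements about determinants and volumes.

\subsection{Coordinates}\label{S:coordinates}
We regard $M_0$ and $M_1$ as $R[\theta]$--modules only. Adding a triple $(M',M',0)$, with $M'$ finitely generated and projective over $R[\theta]$, leaves $D$ unchanged. It changes $C(\uM)$ by an acyclic summand on which $\reg$ vanishes. So we may assume that $M_0$ is free, with basis $b_1,\dots,b_r$:
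$$M_0=R[\theta]^r\subseteq M_1\subseteq(\theta-t)^{-e}R[\theta]^r\subseteq R((u))^r=\widehat M.$$
Put $\|\sum a_nu^n\|:=\sup_n|a_n||t|^{-n}\in[0,\infty]$, and use the maximum over the coordinates on $\widehat M$. Let $w:=tu$. Both $1-w$ and its inverse have norm $1$. Every $x\in M^\an$ therefore has the form $(1-w)^{-e}g$ with $g\in\cT^r$ and $\|g\|=\|x\|$. Since $w$ has finite order modulo $(\theta-t)^e$, it follows that $\reg$ is bounded, for any fixed norm on $D_\infty$.

For $m\geq1$, let $Q_m$ be the free $R$--module spanned by the $u^ib_l$ with $1\leq i\leq m$. Put $V_m:=u^{m+1}R[[u]]^r$ and $V_m^\an:=V_m\cap M^\an$. Then
$$\widehat M=M_0\oplus Q_m\oplus V_m,\qquad M^\an=M_0\oplus Q_m\oplus V_m^\an.$$
Let $\pi_m$ and $\pi'_m$ be the projections to the second and third summands. They have norm at most $1$. We identify $Q_m$ with $M^\an/(M_0+V_m^\an)$.

\begin{lemma}\label{L:basic}
The following hold.
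\begin{enumerate}
\item $D$ is finitely generated and projective over $R$. For $m\geq e$, the map $\iota:D\to Q_m$ induced by $\pi_m$ is split injective.
\item There are $c>0$ and $m_0\geq e$ such that, for $m\geq m_0$ and $x\in V_m$,
$$\varphi(x)\in V_{m+1},\qquad\|\varphi(x)\|\leq\epsilon_m\|x\|,\qquad\text{where }\epsilon_m:=c|t|^{-(q-1)m}.$$
\item For $m\geq m_0$, the map $1-\varphi$ is bijective on $V_m$ and on $V_m^\an$. Both $C(\uM)$ and $\widehat C(\uM):=[\widehat M/M_0\to\widehat M/M_1]$ project quasi-isomorphically onto
$$C_m:=\bigl[\,Q_m\xrightarrow{\ 1-\varphi\ }Q_m/D\,\bigr].$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $D':=(\theta-t)^{-e}M_0/M_0$ has the basis $(\theta-t)^{-i}b_l=(u^i+\cdots)b_l$, with $1\leq i\leq e$. So $\pi_e$ maps it isomorphically onto $Q_e$. A finitely generated projective $R[\theta]$--module is an $R$--direct summand of its extension to $R((u))$, since this holds for free modules. Applied to $M_1$, this shows that $D$ is a direct summand of $D'$.

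(2) We have $\varphi(\sum x_lb_l)=\sum\tau(x_l)\varphi(b_l)$. The map $\tau$ multiplies $u$--adic orders by $q$, and on $u^{m+1}R[[u]]$ it multiplies norms by at most $|t|^{-(q-1)m}$. Take $c\geq\max_l\|\varphi(b_l)\|$ and $m_0$ large.

(3) On $V_m$ the inverse is $\sum_n\varphi^n$. If $y\in V_m^\an$, then by (2) the series $x=\sum_n\varphi^ny$ converges in the complete space $V_m\cap(1-w)^{-e}\cT^r$. Then $x=y+\varphi(x)$ lies in $M^\an$. By (1) we have $V_m\cap M_1=0$. So the kernels of the two projections are the acyclic complexes given by $1-\varphi$ on $V_m^\an$ and on $V_m$.
\end{proof}

\subsection{The matrices $Z_m(T)$}\label{S:Z}
Fix an $R$--linear retraction $\eta:Q_e\to D$ of $\iota$ and an $R$--linear section $\sigma:D\to M_1$. For $m\geq m_0$, define
$$\rho_m:M^\an\to V_m^\an,\qquad\rho_m(y):=\pi'_m(y-\sigma\eta\pi_ey).$$
This map kills $M_1$ and is the identity on $V_m^\an$. Its norm is bounded independently of $m$. Put
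$$\log_T:=\sum_{n\geq0}T^n\reg\circ\,\varphi^n:V_m^\an\to D_\infty[[T]],\qquad h_T:=\log_T\circ\,\rho_m.$$
On $V_m^\an$ we have $h_T\circ(1-T\varphi)=\reg$. On $M_0$ both sides vanish. Hence we obtain a map
$$\Psi_m(T):=\bigl(1-T\varphi,\ \reg-h_T\circ(1-T\varphi)\bigr):\ M^\an/(M_0+V_m^\an)\longrightarrow(Q_m/D\oplus D)_\infty[[T]],$$
which we extend linearly to $(Q_m)_\infty[[T]]$.

We call an automorphism of the form $(y,\delta)\mapsto(y,\delta+h(y))$, with $h$ linear, a \emph{shear}. The first component of $\Psi_m(0)$ is the projection $\pr$ to $Q_m/D$, and the second is the identity on $D$. So $\Psi_m(0)$ is the $R$--isomorphism $(\pr,\eta\pi_e):Q_m\simeq Q_m/D\oplus D$ followed by a shear. We define
$$Z_m(T):=\Psi_m(0)^{-1}\Psi_m(T).$$

\begin{lemma}\label{L:independent}
The series $Z_m(T)$ is entire, and $\det Z_m(T)$ does not depend on $m\geq m_0$.
\end{lemma}

\begin{proof}
The norm of $\varphi^n$ on $V_m^\an$ is at most $\epsilon_m\epsilon_{m+1}\cdots\epsilon_{m+n-1}$. This gives entireness.

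Replace $h_T$ by another $R$--linear map $M^\an/M_1\to D_\infty[[T]]$ which agrees with $\log_T$ on $V_m^\an$. The difference factors through $Q_m/D$, so $\Psi_m(T)$ changes by a shear and $\det Z_m(T)$ is unchanged. We may therefore compute $\det Z_{m+1}(T)$ with the map $h_T$ of level $m$. With this choice, $\Psi_{m+1}(T)$ maps $V^\an_m/V^\an_{m+1}\subseteq Q_{m+1}$ identically onto its copy in $Q_{m+1}/D\oplus0$, and it induces $\Psi_m(T)$ on the quotients.
\end{proof}

\subsection{The volume is well defined}

\begin{proposition}\label{P:volume}
Let $m\geq m_0$. The complex $C_m$ has the structure of a presentation $\alpha$ with $\Psi_\alpha=\Psi_m(1)$. Moreover, for every presentation $(P^\bullet,\alpha')$ the following hold.
\begin{enumerate}
\item If $R$ is commutative, then $P^1$ and $P^2\oplus D$ have the same rank, and the volume defined by $\alpha'$ is $R\cdot\det Z_m(1)$.
\item If $Z_m(1)$ is invertible, then so is $\Psi_{\alpha'}$, and $[P^1,\Psi_{\alpha'},P^2\oplus D]=\partial[Z_m(1)]$.
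\end{enumerate}
\end{proposition}

\begin{proof}
Using the inverse of $1-\varphi$ on $V_m^\an$, put
$$\alpha^1(x):=x-(1-\varphi)^{-1}\rho_m(1-\varphi)x,\qquad\alpha^2(y):=y-\rho_my.$$
These formulas define an endomorphism of $C(\uM)$ which kills $V_m^\an$ in both degrees. It induces a section $\alpha:C_m\to C(\uM)$ of the projection, so $\alpha$ is a presentation. As $\reg$ is continuous, $\reg\circ\,\alpha^1=\reg-h_1\circ(1-\varphi)$, where $h_1$ is the value of $h_T$ at $T=1$. Thus $\Psi_\alpha=\Psi_m(1)$.

Let $\gamma:P^\bullet\to C_m$ be $\alpha'$ followed by the projection. It is a quasi-isomorphism, and
$$\reg\circ\,\alpha'^1=\reg\circ\,\alpha^1\gamma^1+h_1\alpha'^2d.$$
So $\Psi_{\alpha'}$ differs from $\Psi':=(d,\reg\circ\,\alpha^1\gamma^1)$ by a shear. Add to $P^\bullet$ the complex $\id:Q_m\to Q_m$, mapped to $C_m$ by $(\id,1-\varphi)$. This enlarges $\Psi'$ to a block triangular map whose new diagonal block is the identity. Now $\gamma^1$ is surjective, and so is $\gamma^2$, because $\gamma$ is a quasi-isomorphism. The kernel of $\gamma$ is an acyclic complex $P'^1\simeq P'^2$ of projective $R$--modules. The map $\Psi'$ restricts to this isomorphism on $P'^1$, and it induces $\Psi_m(1)=\Psi_m(0)Z_m(1)$ on the quotients.

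We have passed from $\Psi_{\alpha'}$ to $Z_m(1)$ by composing with shears and $R$--isomorphisms, and by adding or removing diagonal blocks which are $R$--isomorphisms. These operations preserve invertibility and the class in $K_0(R,R_\infty)$. For commutative $R$ they preserve the difference of the ranks and, locally on ${\rm Spec}(R)$, the determinant up to a unit of $R$. This proves (1) and (2).
\end{proof}

\section{The trace formula on the affine line}

Let $S$ be a commutative $\Fq$--algebra. Let $\tau$ be the $S$--algebra endomorphism of $S[\theta]$ with $\tau(\theta)=\theta^q$. For $\Phi\in\Mat_r(S[\theta])$, put
$$L(\Phi,T):=\prod_f\det\nolimits_S\bigl(1-T\Phi\tau\mid(S[\theta]/f)^r\bigr)^{-1},$$
where $f$ runs over the monic irreducible polynomials in $\Fq[\theta]$. For any matrix power series $\Phi=\sum_{n\geq0}\Phi_n\theta^n$, put $\Phi_n:=0$ for $n<0$, and form the block matrix
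$$B_m(\Phi):=(\Phi_{qj-i})_{1\leq i,j\leq m}.$$
We include a proof of the following case of Anderson's formula, because we need it for rings with nilpotent elements.

\begin{proposition}\label{P:trace}
If $\deg\Phi\leq(q-1)m$, then $L(\Phi,T)=\det(1-TB_m(\Phi))$.
\end{proposition}

\begin{proof}
We may assume that $S$ is an $\overline{\F}_q$--algebra. Put $\Phi^{[n]}:=\Phi(\theta)\Phi(\theta^q)\cdots\Phi(\theta^{q^{n-1}})$. If $f$ has degree $d$ and $x$ is a root of $f$, then evaluation at the conjugates of $x$ shows that the factor at $f$ is $\det(1-T^d\Phi^{[d]}(x))^{-1}$.

We first take the entries of $\Phi_0,\dots,\Phi_{(q-1)m}$ to be indeterminates over the ring of Witt vectors of $\overline{\F}_q$. Consider the operator $g(\theta)\mapsto\Phi(\theta)g(\theta^q)$ on vectors of Laurent polynomials modulo polynomials. With respect to the powers $\theta^{-j}$, $j\geq1$, its block matrix is $(\Phi_{qj-i})$, and that of its $n$--th iterate is $(\Phi^{[n]}_{q^nj-i})$. If $j>m$ and $\Phi_{qj-i}\ne0$, then $i>j$. Therefore
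$$\tr B_m(\Phi)^n=\sum_{j\geq1}\tr\Phi^{[n]}_{(q^n-1)j}.$$
Summing over roots of unity, we get
$$\sum_{x^{q^n-1}=1}\tr\Phi^{[n]}(x)=(q^n-1)\bigl(\tr\Phi_0^n+\tr B_m(\Phi)^n\bigr).$$
Multiply by $T^n/n$, sum over $n\geq1$ and exponentiate. With $\delta(T):=\det(1-T\Phi_0)\det(1-TB_m(\Phi))$, the result is
$$\prod_x\det\bigl(1-T^{d(x)}\Phi^{[d(x)]}(x)\bigr)^{-1}=\delta(T)/\delta(qT).$$
Here $x$ runs over the orbits of $x\mapsto x^q$ on the roots of unity of order prime to $p$, and $d(x)$ is the length of the orbit. Both sides have integral coefficients, so we may specialize to $S$. There $\delta(qT)=1$, and the left side becomes the product of the factors at all $f\neq\theta$. The factor at $f=\theta$ is $\det(1-T\Phi_0)^{-1}$, and the formula follows.
\end{proof}

\section{A determinant formula for the $L$--function}\label{S:determinant}

We keep the notation of \S\ref{S:presentations}, with $R$ commutative. The next theorem is the central step.

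\begin{theorem}\label{T:det}
For every $m\geq m_0$ we have $L(\uM,T)=\det Z_m(T)$ in $R_\infty[[T]]$.
\end{theorem}

\begin{lemma}\label{L:limit}
For each $m$, let $G_m(T)$ and $G'_m(T)$ be square matrices over $R_\infty[[T]]$ of the same size, which may depend on $m$, with $G_m(0)=G'_m(0)=1$. Suppose that all coefficients of their entries are bounded by a constant $c'\geq1$, and that those of $G_m-G'_m$ are bounded by numbers $\delta_m\to0$. Then $\det G_m-\det G'_m\to0$ coefficientwise.
\end{lemma}

\begin{proof}
The coefficient of $T^n$ in the determinant is a signed sum of products of at most $n$ coefficients of entries. By the ultrametric inequality, the two coefficients of $T^n$ differ by at most $c'^{\,n-1}\delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
We extend scalars to $R_\infty$. That is, the series in $\cT$ now have coefficients in $R_\infty$, and $M_0$, $M_1$, $D$, $Q_m$ stand for their base changes. The constructions and estimates of \S\S\ref{S:coordinates}--\ref{S:Z} apply word for word and give the same $Z_m(T)$.

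Write $\varphi=\Phi\tau$, with $\Phi\in(\theta-t)^{-e}\Mat_r(R[\theta])$. Expanding $(1-\theta/t)^{-e}$ at $\theta=0$ gives
\begin{equation}\label{E:Taylor}
\Phi=\sum_{n\geq0}\Phi_n\theta^n,\qquad|\Phi_n|\leq c_1|t|^{-n},
\end{equation}
for a constant $c_1$.

\emph{Step 1: the Euler product.} Let $f\in\Fq[\theta]$ be monic and irreducible. For the original model, $\varphi$ is nilpotent on the kernel of $M_0/fM_0\to\bigoplus_{v\mid f}M_0/vM_0$, because $\varphi(IM_0)\subseteq I^qM_1$ for every ideal $I$ of $\cO_F$. The summand added in \S\ref{S:coordinates} has $\varphi=0$. So $L(\uM,T)$ is given by the product which defines $L(\Phi,T)$, with $S=R_\infty$.

Let $\Phi^{(m)}$ be the truncation of \eqref{E:Taylor} in degree $(q-1)m$. For each $f$ we have $\Phi^{(m)}\to\Phi$ in $\Mat_r(R_\infty[\theta]/f)$, since $\theta$ has only finitely many distinct powers modulo $f$. Each coefficient of the product involves finitely many $f$. Hence $L(\Phi^{(m)},T)\to L(\uM,T)$ coefficientwise. The entries of $B_m(\Phi)$ are bounded by $c_1$, and those of $B_m(\Phi)-B_m(\Phi^{(m)})$ by $c_1|t|^{-(q-1)m}$. Proposition \ref{P:trace} and Lemma \ref{L:limit} now give
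\begin{equation}\label{E:limit}
L(\uM,T)=\lim_{m\to\infty}\det(1-TB_m(\Phi))\qquad\text{coefficientwise}.
\end{equation}

\emph{Step 2: the operator with matrix $B_m(\Phi)$.} Let $Q^+:=uR_\infty[u]^r=\bigcup_mQ_m$. It lies in $\cT M_0$, so $\reg$ vanishes on it. Since $\theta$ acts invertibly on $D$, we have $M_1[u]=M_1+Q^+$. The elements of $M_1$ have no pole at $\theta=0$. So this sum is direct, and the $Q^+$--component of an element is its polar part at $\theta=0$.

For $x\in Q^+$ we have $\varphi(x)\in M_1[u]$. Let $\kappa(x)$ be its $Q^+$--component, so that $\varphi(x)\equiv\kappa(x)$ modulo $M_1$. For $y\in R_\infty^r$,
$$\kappa(u^jy)=\sum_{i\geq1}u^i\,\Phi_{qj-i}\,y,\qquad\kappa(w^jy)=\sum_{i\geq1}w^i\,t^{j-i}\Phi_{qj-i}\,y.$$
The first formula says that $\pi_m\kappa$ has the matrix $B_m(\Phi)$ on $Q_m$. The second, with \eqref{E:Taylor}, shows that $\|\kappa(x)\|\leq c_1\|x\|$.

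\emph{Step 3: comparison with $Z_m(T)$.} Let $x\in Q_m$ and $y:=x-T\kappa(x)$. Since $\reg(x)=0$ and $h_T$ kills $M_1$, we have
$$\Psi_m(T)x=(\pr\,\pi_my,\,-h_Ty).$$
On $Q^+\cap V_m^\an$ we have $h_0=\reg=0$. So $h_0y=h_0\pi_my$, and therefore $(\pr\,\pi_my,-h_0y)=\Psi_m(0)\pi_my$. Also $\Psi_m(0)\iota(\delta)=(0,\delta)$ for $\delta\in D$. It follows that
\begin{equation}\label{E:error}
Z_m(T)=1-T\pi_m\kappa-\iota\circ(h_T-h_0)\circ(1-T\kappa)\qquad\text{on }Q_m.
\end{equation}
Now $h_T-h_0=\sum_{n\geq1}T^n\reg\circ\,\varphi^n\rho_m$. The maps $\iota=\pi_m\sigma$, $\reg$, $\rho_m$ and $\kappa$ are bounded independently of $m$. Once $\epsilon_m\leq1$, every $\varphi^n$ with $n\geq1$ has norm at most $\epsilon_m$ on $V_m^\an$. So all coefficients of the last term of \eqref{E:error} have norm at most $c_2\epsilon_m$, with $c_2$ independent of $m$. In the basis $(w^ib_l)$ of $Q_m$, the entries of an operator are bounded by its norm. Lemma \ref{L:limit} gives
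$$\det Z_m(T)-\det(1-TB_m(\Phi))\longrightarrow0\qquad\text{coefficientwise}.$$
By Lemma \ref{L:independent}, $\det Z_m(T)$ does not depend on $m$. By \eqref{E:limit}, it equals $L(\uM,T)$.
\end{proof}

\section{The main theorems}\label{S:main}

We return to coefficients in $R$. We fix $m\geq m_0$ and drop it from the notation $Q_m$, $\Psi_m$, $Z_m$. We use the presentation $d:Q\to Q/D$ of Proposition \ref{P:volume}.

\subsection{The equivariant Tamagawa number formula}

\begin{proof}[Proof of Theorem \ref{T:ETNF} and Corollary \ref{C:integers}]
By Theorem \ref{T:det} and Lemma \ref{L:independent}, the series $L(\uM,T)=\det Z(T)$ is entire. By Proposition \ref{P:volume}(1), its value at $T=1$ generates $\Vol(\uM)$. The Corollary is the case of the models $\uM(n)$. Its last assertion is proved in \S\ref{S:comparison}.
\end{proof}

\subsection{Zeros and leading terms}
The kernel of $\Psi(1)$ on $Q_\infty$ is $\cK:=\cK(\uM)$. Let $\cH$ be its cokernel. Since $d$ is $\Psi(1)$ followed by the first projection, we have an exact sequence
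\begin{equation}\label{E:fundamental}
0\to\cK\to U_\infty\xrightarrow{\ \reg\ }D_\infty\to\cH\to H_\infty\to0.
\end{equation}
The spaces $\cK$ and $\cH$ have the same dimension over $k_\infty$. These statements also hold for non-commutative $R$.

Suppose now that $R$ is Dedekind and that $R_\infty$ is a field. Expand $\Psi=\Psi(T)$ in powers of $X:=T-1$. Its determinant is not zero, since $L(\uM,T)$ is entire and equals $1$ at $T=0$. So there are bases $(y_i)$ and $(y'_i)$ of its source and target over $R_\infty[[X]]$ with
\begin{equation}\label{E:Smith}
\Psi y_i=X^{n_i}y'_i,\qquad n_i\geq0,\qquad\sum_in_i=\nu.
\end{equation}
We write a bar for reduction modulo $X$. For $n\geq1$, consider the $y\in Q_\infty[[X]]$ such that $X^n$ divides $\Psi y$. Let $\cK_n\subseteq\cK$ be the set of their reductions $\bar y$. Let $\cH_n\subseteq\cH$ be the set of classes of the elements $\overline{X^{-n}\Psi y}$, and put $\cH_0:=0$. By \eqref{E:Smith}, $\cK_n$ is spanned by the $\bar y_i$ with $n_i\geq n$, and $\cH_n$ by the $\bar y'_i$ with $1\leq n_i\leq n$. We thus obtain isomorphisms
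$$\beta_n:\cK_n/\cK_{n+1}\simeq\cH_n/\cH_{n-1},\qquad\bar y\mapsto\overline{X^{-n}\Psi y},$$
which we call the \emph{derived heights}. Together they identify $\det\cK$ with $\det\cH$.

These objects involve no choices. Indeed, with scalars extended as in \S\ref{S:determinant}, consider the canonical complex
$$(1-T\varphi,\ \reg):(M^\an/M_0)[[X]]\longrightarrow(M^\an/M_1\oplus D)[[X]].$$
It maps onto the complex $\Psi$, by $\pi_m$ on the source and by $(y,\delta)\mapsto(\pr\,\pi_my,\delta-h_Ty)$ on the target. The kernel is isomorphic to the complex given by $1-T\varphi$ on $V_m^\an[[X]]$, which is acyclic modulo every power of $X$. So $\cH$, the two filtrations and the $\beta_n$ can be computed from the canonical complex.

\begin{definition}\label{D:Reg}
The sequence \eqref{E:fundamental} and the derived heights give isomorphisms, well defined up to sign,
$$\det U_\infty\otimes(\det H_\infty)^{-1}\otimes(\det D_\infty)^{-1}\simeq\det\cK\otimes(\det\cH)^{-1}\simeq R_\infty,$$
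with tensor products over $R_\infty$. We let $\Reg(\uM)$ be the image of the invertible $R$--module $\det U\otimes_R(\det H/H_{\rm tors})^{-1}\otimes_R(\det D)^{-1}$. Note that $U\subseteq Q$ is projective.
\end{definition}

\begin{proof}[Proof of Theorem \ref{T:zeros}]
(1) By Theorem \ref{T:det}, $L(\uM,1)$ is a unit if and only if $\Psi(1)$ is bijective, that is, if and only if $\cK=0$. In that case $\cH=0$, and \eqref{E:fundamental} shows that $\reg$ is bijective and that $H_\infty=0$. As $H$ is finitely generated over $A$, it is finite.

(2) By the normal basis theorem, $\F_{q^N}\simeq\Fq[T]/(T-1)^N$, with $T$ acting as ${\rm Frob}_q$. So $\uM^{(N)}$ is isomorphic to $(M_0\otimes_RR^{(N)},M_1\otimes_RR^{(N)},T\varphi)$. Its $L$--function in a variable $T'$ is $L(\uM,TT')$. Now apply Theorem \ref{T:ETNF} to this model.

(3) By the same description, the map $\Psi(1)$ of $\uM^{(N)}$ is the reduction modulo $X^N$ of the map $\Psi(T)$ of $\uM$. Hence \eqref{E:Smith} gives
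$$\dim_{R_\infty}\cK(\uM^{(N)})=\sum_i\min(n_i,N).$$
This proves the assertions on $\nu$.

Let $\Delta:=\det Q\otimes_R(\det Q/D)^{-1}\otimes_R(\det D)^{-1}$. The map $\Psi(1)$ identifies $\Delta_\infty$ with $\det\cK\otimes_{R_\infty}(\det\cH)^{-1}$, and the derived heights then give an isomorphism $\lambda:\Delta_\infty\simeq R_\infty$. By construction, $\lambda$ sends $(\bigwedge\bar y_i)\otimes(\bigwedge\bar y'_i)^{-1}$ to $\pm1$. By \eqref{E:Smith}, $\pm\lambda$ is therefore the leading coefficient of $\det\Psi:\Delta_\infty\to R_\infty[[X]]$. The $R$--module $\Delta$ has a canonical basis, on which $\det\Psi$ takes the value $\det Z(T)=L(\uM,T)$. Thus $\lambda(\Delta)=R\cdot L^*(\uM)$.

On the other hand, $R$ is Dedekind, so the exact sequence $0\to U\to Q\to Q/D\to H\to0$ identifies $\Delta$ with
$$\Fitt^0_R(H_{\rm tors})\cdot\det U\otimes_R(\det H/H_{\rm tors})^{-1}\otimes_R(\det D)^{-1}.$$
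Under this identification $\lambda$ is the map of Definition \ref{D:Reg}, up to sign. The formula follows.

(4) See \S\ref{S:examples}.
\end{proof}

\subsection{The Fitting ideal of the class module}

\begin{proof}[Proof of Corollary \ref{C:Fitt}]
Identify $Q/D\oplus D$ with $Q$ by $(\pr,\eta\pi_e)$. The ideal $\Fitt^0_R(H)$ is locally generated by the maximal minors of $d$. By Laplace expansion, it is generated by the elements $\det(d,g)$, for $g\in\Hom_R(Q,D)$.

Let $f$ be the restriction of $g$ to $U$. By Theorem \ref{T:zeros}(1), $d$ is surjective over $R_\infty$ and $\reg$ is bijective on its kernel $U_\infty$. So $(d,g)\circ\Psi(1)^{-1}$ is block triangular, with diagonal blocks $\id$ and $f\circ\reg^{-1}$. Hence
$$\det(d,g)=L(\uM,1)\det(f\circ\reg^{-1}).$$
It remains to see that every $f\in\Hom_R(U,D)$ extends to $Q$. Since $D$ is projective, it suffices to treat maps to $A[G]$. The functor $\Hom_{A[G]}(-,A[G])$ is isomorphic to $\Hom_A(-,A)$. Finally, $U\to Q$ splits over $A$, because $Q/U\subseteq Q/D$ is $A$--projective.
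\end{proof}

\subsection{Non-abelian coefficients}

\begin{proof}[Proof of Theorem \ref{T:nonab}]
Take $Q$ and $Z(T)$ from \S\ref{S:presentations}. For the model $V\otimes_R\uM$, use the coordinates and the maps $\eta$, $\sigma$ induced by those of $\uM$, and the same $m$. The natural map $V\otimes_RM^\an\to(V\otimes_RM)^\an$ commutes with $\varphi$, $\reg$, $\pi_m$ and $\rho_m$. So the matrix attached to $V\otimes_R\uM$ is $1\otimes Z(T)$, and (1) follows from Theorem \ref{T:det}. The kernel of $Z(1)$ is $\cK(\uM)$, so (2) follows from Proposition \ref{P:volume}(2).
\end{proof}

\section{Appendix}

From now on $A=\Fq[t]$.

\subsection{The model of a $t$--module}\label{S:tmodules}
Let $K/F$ be abelian with group $G$, let $\cW$ be a taming module, and put $R=A[G]$ and $K_\infty=K\otimes_kk_\infty$. Let $E$ be a $t$--module of dimension $n$ over $\cO_F$, on which $t$ acts by
$$\phi_t=a_0+a_1\tau+\dots+a_\ell\tau^\ell,\qquad a_j\in\Mat_n(\cO_F),\quad a_0-\theta\text{ nilpotent},\quad\ell\geq1.$$
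Drinfeld modules are the case $n=1$. Put $W:=\cW^n$. We define $\uM_E$ by
$$M_0:=W[t]^\ell,\qquad M_1:=(t-a_0)^{-1}W[t]\oplus W[t]^{\ell-1},$$
$$\varphi(x_1,\dots,x_\ell):=\Bigl((t-a_0)^{-1}\sum_{j=1}^\ell a_j\tau x_j,\ \tau x_1,\dots,\tau x_{\ell-1}\Bigr).$$
Multiplication by $t-a_0$ identifies $D$ with $W[t]/(t-a_0)=\Lie_E(\cW)$. Block elimination gives
\begin{equation}\label{E:Euler}
P_v(T^{\deg v})=\det\nolimits_{R_k}\Bigl(1-(t-a_0)^{-1}\sum_{j=1}^\ell T^ja_j\tau^j\ \Big|\ (W/vW)\otimes k\Bigr).
\end{equation}
Suppose that $E$ is abelian with good reduction at $v$, and that $v$ is unramified in $K$. Then $P_v$ is the usual Euler factor. Indeed, for trivial $G$ and $a\in A$ prime to $v$, the $\varphi$--fixed vectors of $M_0/aM_0$ over the algebraic closure of $\cO_F/v$ form a Galois module isomorphic to $E[a]$, and Lang's theorem applies. In general, $\tau^{\deg v}$ acts on $\cW/v$ as the Frobenius element of $v$ in $G$.

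For a finite $A[G]$--module $Y$ which is projective over $\Fq[G]$, let $|Y|_G\in A[G]$ be the characteristic polynomial of $t$ on $Y$, as in \cite{FGHP}. For every $v$, formula \eqref{E:Euler} gives $P_v(1)=|E(\cW/v)|_G/|\Lie_E(\cW/v)|_G$. It also shows that the coefficient of $T^i$ in $P_v(T^{\deg v})$ has $t^{-1}$--adic order at least $i/\ell$. So the Euler product converges uniformly for $|T|\leq1$, and
$$L(\uM_E,1)=\prod_v\frac{|\Lie_E(\cW/v)|_G}{|E(\cW/v)|_G}\in1+t^{-1}\Fq[G][[t^{-1}]].$$
This is the value $\Theta^{E,\cW}_{K/F}(0)$ of \cite{FGHP,GP}.

\subsection{Comparison of volumes}\label{S:comparison}
Let $\mathcal X:=E(K_\infty)/E(\cW)$. We recall the following from \cite[\S4.2]{FGHP}, and from \cite[\S1]{GP} for $n>1$. There are a free $A[G]$--lattice $\Lambda\subseteq\Lie_E(K_\infty)$ and a finite $A[G]$--submodule $Y\subseteq\mathcal X$, projective over $\Fq[G]$, such that $\exp_E$ induces an isomorphism $\Lie_E(K_\infty)/\Lambda\simeq\mathcal X/Y$. The quotient of volumes in their ETNF equals $|Y|_G\cdot[\Lie_E(\cW):\Lambda]_G$. The index is, locally on ${\rm Spec}(R)$ and up to a unit, the determinant of a basis of $\Lambda$ in a basis of $\Lie_E(\cW)$. The quotient of volumes and the $L$--value are both \emph{monic}, and monic elements which generate the same $R$--module are equal \cite[\S7.3]{FGHP}. So their formula follows from Theorem \ref{T:ETNF} and the next result.

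\begin{proposition}
We have $\Vol(\uM_E)=R\cdot|Y|_G\cdot[\Lie_E(\cW):\Lambda]_G$.
\end{proposition}

\begin{proof}
We write $\langle t\rangle$ for power series in $t$ whose coefficients tend to $0$. Then $\widehat M=K_\infty^n\langle t\rangle^\ell$ and $\widehat M/M_0=\mathcal X\langle t\rangle^\ell$. The maps
\begin{equation}\label{E:embed}
x\mapsto(x,\tau x,\dots,\tau^{\ell-1}x),\qquad y\mapsto((t-a_0)^{-1}y,0,\dots,0)
\end{equation}
embed the complex $C':=[\,t-\phi_t:\mathcal X\langle t\rangle\to\mathcal X\langle t\rangle\,]$ in $\widehat C(\uM_E)$. The last $\ell-1$ components of $1-\varphi$ identify the cokernels of these two maps. So the embedding is a quasi-isomorphism.

Let $(\lambda_i)$ be an $R$--basis of $\Lambda$. The operator $t-a_0$ is bijective on $K_\infty^n\langle t\rangle$, since $a_0^{-1}$ is topologically nilpotent. Put $f_i:=\exp_E((t-a_0)^{-1}\lambda_i)$, with $\exp_E$ applied to the coefficients. Then $(t-\phi_t)f_i=\exp_E(\lambda_i)$, whose class lies in $Y$. Define a complex of projective $R$--modules
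$$d:P^1:=\Lambda\oplus Y[t]\longrightarrow P^2:=Y[t],\qquad d\lambda_i:=\exp_E(\lambda_i),\qquad d|_{Y[t]}:=t-\phi_t.$$
Map it to $C'$ by $\lambda_i\mapsto f_i$ and by the inclusion $Y[t]\subseteq\mathcal X\langle t\rangle$. Modulo the common subcomplex $[Y[t]\to Y[t]]$, the exponential identifies $C'$ with the complex given by $t-a_0$ on $K_\infty^n\langle t\rangle/\Lambda[t]$. That map is surjective, and its kernel is $R$--free on the elements $(t-a_0)^{-1}\lambda_i$. So $P^\bullet\to C'$ is a quasi-isomorphism.

We check that $P^\bullet\to\widehat C(\uM_E)$ lands in $C(\uM_E)$, and compute the regulator. We have $K_\infty^n[t]\subseteq\cT W[t]$. So both copies of $Y[t]$ land in $C(\uM_E)$, and $\reg$ vanishes on the first. Write $\exp_E=\sum_jE_j\tau^j$ and $(t-a_0)^{-1}\lambda_i=(t-\theta)^{-e}g_i$, with $g_i\in K_\infty^n[t]$. Then
$$f_i=(t-a_0)^{-1}\lambda_i+\sum_{j\geq1}(t-\theta^{q^j})^{-e}E_j\tau^j(g_i).$$
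The sum converges in $\cT W[t]$, because $\exp_E$ is entire and $\|(t-\theta^{q^j})^{-1}\|\leq1$. Also $\tau^jf_i\in\cT W[t]$ for $j\geq1$. So the image of $f_i$ under \eqref{E:embed} lies in $M^\an$, and its regulator is $\lambda_i\in D_\infty=\Lie_E(K_\infty)$.

By Lemma \ref{L:basic}(3), we have found a presentation $\alpha$ of $\uM_E$. The map $\Psi_\alpha$ is block triangular. Its diagonal blocks are $t-\phi_t$ on $Y[t]$, which has determinant $|Y|_G$, and the identification $\Lambda_\infty=\Lie_E(\cW)_\infty$. This proves the Proposition. The same presentation gives $U\simeq\ker(\Lambda\to Y)=\exp_E^{-1}(E(\cW))$ and $H\simeq Y/\exp_E(\Lambda)=H(E/\cW)$.
\end{proof}

\subsection{Two counterexamples to the rank formula}\label{S:examples}
Let $G$ be trivial and $\phi_t=\theta+g\tau$, with $0\neq g\in\cO_F$. At $s=-1$ the operator is $\varphi=g\tau$, and we can use the model $\uM=(\cO_F[t],\cO_F[t],g\tau)$. It has $D=0$ and $\cK(\uM)=U_\infty$.

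(a) Take the Carlitz module, $g=1$. Let $f\in\Fq[x]$ be irreducible, of degree a power $N>1$ of $p$. Let $F=\Fq(x)$ and $\theta=1/f(x)$. Then ${\rm Spec}(\cO_F)$ is the projective line minus one point of degree $N$, and $L(\uM,T)$ is its zeta function modulo $p$:
$$L(\uM,T)=\frac{1-T^N}{(1-T)(1-qT)}=(1-T)^{N-1}.$$
Let $\cO_\infty$ be the completed local ring of that point, with maximal ideal $\mathfrak m$. As the genus is zero, $\widehat M/M_0=(\cO_\infty/\Fq)\langle t\rangle$. The map $1-\tau$ is bijective on $\mathfrak m\langle t\rangle$. So $U$ is the kernel of $1-\tau$ on $(\F_{q^N}/\Fq)[t]$. Since $\F_{q^N}/\Fq\simeq\Fq[\tau]/(\tau-1)^{N-1}$, this kernel has rank one. Thus $\nu=N-1$ and $\dim\cK(\uM)=1$. This proves Theorem \ref{T:zeros}(4).

(b) The formula also fails over $F=k$, for one of the twisted Carlitz modules whose $L$--functions are studied in \cite{GL}. Let $q=3$ and $g=\theta^5+\theta^4+\theta^2+1$. This polynomial is squarefree, so the twist is ramified at its prime factors and the trivial Euler factors there are the correct ones. We can take $m=2$. On $Q_2=Au\oplus Au^2$ we find $\varphi(u)=u$ and $\varphi(u^2)=u+u^2$. Hence $L(\uM,T)=(1-T)^2$, while $U$ has rank one. Here the first height $\beta_1$ is the zero map, and the leading term comes from $\beta_2$.

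\end{document}
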